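# Long cycles in percolated expanders: optimal length, threshold and probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be an $n$-vertex graph in which every set of exactly $k$ vertices has at least $dk$ external neighbours. For $k\ge2$, large $d$ and $p=(1+\varepsilon)/d$, we show that $G_p$ has a cycle of length $\Omega(\varepsilon kd)$ with probability $1-\exp(-\Omega(\varepsilon^2kd))$. Both bounds have the optimal order. The best previous bounds were $\Omega(\varepsilon^2kd)$ and $1-2\exp(-\Omega(\varepsilon^2k/d))$. We also show that, for every real $d>0$, cycles of length $\Omega_\varepsilon(kd)$ already appear at $p=(1+\varepsilon)/(d+1)$, with probability $1-\exp(-\Omega_\varepsilon(n))$. The threshold $1/(d+1)$ is optimal for every integer $d\ge 1$.

## 1. Introduction

Graphs are finite. The random subgraph $G_p$ keeps each edge of $G$ independently with probability $p$, and kept edges are called *open*. We write $N(S)$ for the external neighbourhood of $S$, put $N[S]=S\cup N(S)$, and write $\operatorname{circ}(H)$ for the length of a longest cycle of $H$.

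For an integer $k\ge1$ and a real $d>0$, a **$(k,d)$-expander** is a graph on at least $k$ vertices in which every set $S$ of exactly $k$ vertices has $|N(S)|\ge dk$. Such a graph has at least $k(d+1)$ vertices.

### Previous results

Collares, Diskin, Erde and Krivelevich [1] considered $n$-vertex $(k,d)$-expanders with $kd=\alpha n$ for a constant $\alpha$. For $p=(1+\varepsilon)/d$ they found a cycle of length $\Omega(\varepsilon^2\alpha^2n)$ with probability $1-\exp(-\Omega_{\varepsilon,\alpha}(n))$. For general $k$ they found a path of length $\varepsilon^2kd/10$ and conjectured a cycle of length $\Omega_\varepsilon(kd)$.

The best general result is due to Hollom [2], who proved this conjecture for fixed large $d$. For $\varepsilon\ge300d^{-1/2}$, $p=(1+3\varepsilon)/d$ and large $k$, he showed that
$$\mathbb P\big(\operatorname{circ}(G_p)<\varepsilon^2kd/100\big)\le 2\exp\big(-\varepsilon^2k/(200d)\big).$$
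He asked how small $\varepsilon$ can be taken for fixed $d$ [2, Section 4].

The case $k=1$ is a minimum degree condition and was treated by Krivelevich and Samotij [3]. Hou and Yin [4] recently obtained cycles of length $\Omega_\varepsilon(d)$, with probability $1-2e^{-\Omega_\varepsilon(n)}$, in graphs of large average degree $d$.

### New results

**Theorem 1.** There are absolute constants $c,C>0$ with the following property. Let $0<\varepsilon\le1$, $k\ge2$, $d\ge C\varepsilon^{-2}$ and $kd\ge C\varepsilon^{-2}\log(2/\varepsilon)$. If $G$ is a $(k,d)$-expander and $(1+\varepsilon)/d\le p\le 1$, then
$$\mathbb P\big(\operatorname{circ}(G_p)<c\,\varepsilon kd\big)\le\exp(-c\,\varepsilon^2kd).$$

Compared with [2], this gains a factor of order $1/\varepsilon$ in the length and of order $d^2$ in the exponent. The length also improves the path bound of [1]. In the setting of the main theorem of [1], it replaces $\varepsilon^2\alpha^2n$ by $\varepsilon\alpha n$.

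**Theorem 2.** For every $0<\varepsilon\le1$ there is $\gamma=(\varepsilon/2)^{O(1)}$ with the following property. Let $d>0$ and $k\ge1$ satisfy $k(d+1)\ge1/\gamma$. If $G$ is an $n$-vertex $(k,d)$-expander and $(1+\varepsilon)/(d+1)\le p\le1$, then
$$\mathbb P\big(\operatorname{circ}(G_p)<\gamma k(d+1)\big)\le e^{-\gamma n}.$$

The failure probability is exponentially small in $n$, however large $n$ is compared with $kd$. Theorem 2 also answers Hollom's question. For fixed $d$, no positive lower bound on $pd-1$ is needed: every fixed $p>1/(d+1)$ works, including $p=1/d$. This value matches the Benjamini–Schramm bound on the critical probability of infinite expanding graphs [7].

Both theorems are sharp in the following sense.

**Proposition 3.**

(a) There is an absolute constant $C'$ such that the following holds. Fix $0<\varepsilon\le1$, let $d\to\infty$, let $k\ge 2$ be arbitrary, and put $p=(1+\varepsilon)/d$. Some $(k,d)$-expander has $\operatorname{circ}(G_p)\le C'\varepsilon kd$ with probability $1-o(1)$. For some $(k,d)$-expander, $G_p$ is a forest with probability at least $\exp(-C'\varepsilon^2kd)$.

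(b) Let $d,k,\ell$ be positive integers and let $p<1/(d+1)$. There are arbitrarily large $(k,d)$-expanders of maximum degree at most $d+2$ with
$$\mathbb P(\operatorname{circ}(G_p)\ge\ell)\le2\sum_{j\ge\ell}(p(d+1))^j .$$

At $p=(1+\varepsilon)/(d+1)$ with $\varepsilon\le1/2$, the graphs in (b) lose all their edges with probability $e^{-O(n)}$. So the exponent in Theorem 2 has the right order in $n$. The assumption $k\ge2$ in Theorem 1 is necessary, because for $G=K_{d+1}$ the circumference is typically $O(\varepsilon^2d)$. We do not claim that the dependence of $\gamma$ on $\varepsilon$ in Theorem 2 is optimal.

**Methods.** We use depth-first search (DFS) as in Krivelevich and Sudakov [5]. We close cycles using edges whose ends are far apart in the DFS tree, as in [2, 3, 6]. Discarding the end of the DFS stack appears, with a different rule, in [2].

The main new idea for Theorem 1 is a cancellation. An exploration slows down when the neighbourhoods of its vertices overlap. When $k\ge2$, expansion of a random $k$-set forces extra edges that pay for these overlaps, until of order $kd$ nearby vertices have been explored.

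## 2. Explorations

An *exploration* of $G_q$ is an adaptive procedure that grows a rooted forest $T$. Each step does one of two things:

- It adds a vertex outside $T$ as a new root.
- It *queries* a previously unqueried edge $xu$ with $x\in T$ and $u\notin T$. If the edge is open, the query $(x,u)$ is *positive* and $u$ becomes a child of $x$. Otherwise the query is *negative*.

At the end, let $t=|T|$ be the number of vertices, $\kappa$ the number of roots, and $Q$ the number of negative queries. A vertex of $T$ is *finished* if all its edges to vertices outside the final $T$ have been queried.

**Lemma 4.** Let $0<\varepsilon\le1$, $q=(1+\varepsilon/2)/D\in(0,1]$ and $t_0>0$. For any exploration of $G_q$, with probability at least $1-e^{-\varepsilon^2t_0/40}$, either $t<t_0$ or
$$Q+(1/q-1)\kappa\le\big((1-\varepsilon/8)D-1\big)t.\tag{1}$$

*Proof.* Put $a=\varepsilon/4$, $\lambda=\log(1+a)$ and $\mu=q(1-e^{-\lambda})=qa/(1+a)$. Note that $\mu\le q\lambda$. There are $t-\kappa$ positive queries. Let
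$$X=\mu(Q+t-\kappa)-\lambda(t-\kappa).$$
Each query multiplies $e^X$ by a factor of conditional mean $e^\mu(1-\mu)\le1$, so $\mathbb Ee^X\le1$.

If (1) fails, then, using $(1+\varepsilon/2)(1-\varepsilon/8)\ge1+a$,
$$X\ge\mu\big(Q+(1/q-1)\kappa+t\big)-\lambda t\ge(a-\log(1+a))t\ge\varepsilon^2t/40.$$
Markov's inequality finishes the proof. ∎

## 3. Proof of Theorem 1

Take $C$ sufficiently large, and set
$$q=\frac{1+\varepsilon/2}{d},\qquad r=\Big\lfloor\frac d{10^4}\Big\rfloor,\qquad m=rk,\qquad L=\Big\lfloor\frac{\varepsilon m}{10^4}\Big\rfloor,\qquad R=7L.$$
The hypotheses give
$$q\le\tfrac18,\qquad qr\le\tfrac1{3584},\qquad 4r\le 1/q-1,\qquad 2k/L\le\varepsilon/1000.\tag{2}$$

### 3.1 Two explorations

**The capped DFS from $v$.** Run DFS in $G_q$ with the single root $v$. The vertex on top of the stack queries its edges to undiscovered vertices one at a time. A newly discovered vertex is pushed onto the stack. A vertex with no such edge left to query is popped. We stop when the stack is empty.

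We add one rule. If the depth of a vertex $a$ is divisible by $R$, its *cell* is the set of its current descendants at tree distance less than $2R$, including $a$. Whenever a push makes some cell reach $m$ vertices, take the corresponding vertex $a$ closest to the root. Immediately pop $a$ and all its descendants on the stack.

Two vertices are *near* if their distance in $T$ is at most $L$. The outcome is *relevant* if $t\ge m$. If $t<m$, the extra rule was never used, so $T$ spans the component of $v$. Hence the outcome is relevant whenever that component has at least $m$ vertices.

**The starting exploration.** Fix distinct vertices $v_1,\dots,v_m$. Explore their components completely, one after another. Stop as soon as a component has been completed and $|T|\ge m$.

Here *all* pairs of vertices of $T$ are declared near, and the outcome is *relevant* if $t\le2m$. This happens whenever every $v_i$ lies in a component with fewer than $m$ vertices.

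**Lemma 5.** In a relevant outcome of either exploration, $t\ge m$ and at most $3\varepsilon t/1000$ vertices are unfinished. Moreover, $V(T)$ has partitions $\mathcal P_0,\mathcal P_1$ such that:

1. every part has between $L$ and $2m$ vertices;
2. any two near vertices share a part in at least one partition;
3. for each part, at most $2m$ vertices are near some vertex of that part;
4. for each $u\in T$ and each $j$, the parts of $\mathcal P_j$ containing a vertex near $u$ have total size at most $2m$.

*Proof.* In the starting exploration every vertex is finished, and both partitions can consist of the single part $V(T)$.

Now consider the capped DFS. No cell exceeds $m$ vertices, and each vertex lies in at most two cells. So the extra rule is used at most $2t/m$ times. Each use pops at most $2R$ vertices, and every other vertex is finished. Thus at most $4Rt/m\le3\varepsilon t/1000$ vertices are unfinished.

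Any two vertices at distance at most $R$ share a cell. To see this, go up from their last common ancestor to the nearest depth divisible by $R$. Consequently, every ball of radius $R$ in $T$ has at most $2m$ vertices.

To define $\mathcal P_j$, delete the parent edge of each non-root vertex that has depth congruent to $jL$ modulo $2L$ and has at least $L$ descendants, counting itself. The parts are the resulting components.

Let $a$ be the vertex of a part closest to the root. The part contains either all descendants of $a$ or a path with at least $L$ vertices. In both cases it has at least $L$ vertices. All its vertices lie within distance $3L$ of $a$, since a longer downward path would contain a deleted edge. The bound on balls of radius $R=7L$ now gives properties 1, 3 and 4.

On a path of length at most $L$, the depths of the lower ends of the edges include at most one multiple of $L$. So the path survives in one of the two partitions. This is property 2. ∎

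### 3.2 The key estimate

An edge of $G[V(T)]$ is *long* if its ends are not near. Let $\Lambda$ be the number of long edges.

**Lemma 6.** For either exploration, the probability that the outcome is relevant and $\Lambda<\varepsilon dm/20$ is at most $2e^{-\varepsilon^2m/40}$.

*Proof.* **Step 1: bookkeeping.** The following procedure does not affect the exploration. Each discovered vertex has a counter, initially $0$. The vertex is *hot* once its counter is at least $r/q$.

Just before a query $(x,u)$, consider the $G$-neighbours of $u$ in the current $T$ that are near $x$ and not hot. By a fixed rule, *select* $r$ of them, or all of them if there are fewer than $r$.

- If the query is negative, increase the counter of each selected vertex by one.
- If it is positive, *mark* the edges from $u$ to the selected vertices. Call $u$ *crowded* if $r$ vertices were selected.

Let $Z$ be the final sum of the counters and $F$ the number of marked edges. Every counter is at most $2r/q$. Call a vertex *heavy* if at the end it is hot, crowded or a root. The number $h$ of heavy vertices satisfies
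$$rh\le qZ+F+r\kappa.\tag{3}$$

We claim that
$$\text{every edge of }G[V(T)]\text{ is long, is marked, or has a heavy end.}\tag{4}$$
Indeed, let $wu$ be an edge with near ends, where $w$ was discovered first and $u$ is not a root. Then $w$ is near the parent of $u$. At the query that discovered $u$, either $w$ was hot, or $w$ was selected, or $r$ other vertices were selected. This proves (4).

Suppose that $yr$ vertices are selected at a query, where $0\le y\le1$. The query multiplies $\exp((F-4qZ)/r)$ by a factor of conditional mean
$$qe^y+(1-q)e^{-4qy}\le1+2qy-3(1-q)qy\le1.$$
So, except with probability $e^{-\varepsilon m}$,
$$F\le4qZ+r\varepsilon m.\tag{5}$$
By Lemma 4 with $D=d$, and by (2), except with probability $e^{-\varepsilon^2m/40}$ a relevant outcome satisfies
$$Q+4r\kappa\le(1-\varepsilon/8)dt.\tag{6}$$

Fix a relevant outcome satisfying (5) and (6). It remains to show that $\Lambda\ge\varepsilon dm/20$.

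**Step 2: bounding $Z$ by overlaps.** The number $Z$ counts pairs consisting of a negative query $(x,u)$ and a vertex $w$ selected at it. By Lemma 5, we can fix $\mathcal P\in\{\mathcal P_0,\mathcal P_1\}$ so that $x$ and $w$ share a part for at least $Z/2$ of these pairs.

Split the finished vertices of each part of $\mathcal P$ into a heavy set and a non-heavy set. Those sets with at least $k$ vertices are called *classes*. Let $W$ be the union of the classes, and put $b=t-|W|$. Then
$$b\le3\varepsilon t/1000+2kt/L\le\varepsilon t/250.\tag{7}$$

For a class $K$ and a vertex $u\notin T$, let $a_K(u)$ be the number of neighbours of $u$ in $K$. All the corresponding edges were queried negatively. Define
$$Q_0=Q-\sum_K\sum_{u\notin T}a_K(u),\qquad \Phi=\sum_K\sum_{u\notin T}a_K(u)\min\{a_K(u)-1,r\}.$$
Thus $Q_0$ counts the negative queries $(x,u)$ with $x\notin W$ or with $u$ in the final $T$.

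Consider the pairs for which $x$ and $w$ share a part. At most $rQ_0$ of them come from queries counted by $Q_0$. At most $2rb/q$ of them have $w\notin W$.

For the remaining pairs, fix the part and the vertex $u\notin T$. Let $a$ be the largest value of $a_K(u)$ over the at most two classes in that part. There are at most $2a$ choices for $x$, and then at most $\min\{2a,r\}$ choices for $w$. The product is at most $4a\min\{a-1,r\}+4a$. Summing gives
$$Z/2\le rQ_0+2rb/q+4\Phi+4Q.\tag{8}$$

**Step 3: expansion.** For each class $K$, let $S_K$ be a uniformly random $k$-subset of $K$. Expansion gives
$$d(t-b)\le\sum_K\sum_{u\in V(G)}\frac{|K|}k\,\mathbb P\big(u\in N(S_K)\big).\tag{9}$$

First consider $u\notin T$ with $a=a_K(u)\ge1$. Let $X$ be the number of neighbours of $u$ in $S_K$, and fix a neighbour $w\in K$ of $u$. By symmetry,
$$\frac{|K|}k\mathbb P(X\ge1)=a\,\mathbb E[1/X\mid w\in S_K]\le a-\frac a2\,\mathbb P(X\ge2\mid w\in S_K).$$
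Since $k\ge2$ and $|K|\le2rk$, we have $(k-1)/|K|\ge1/(4r)$. Hence
$$\mathbb P(X\ge2\mid w\in S_K)\ge1-e^{-(a-1)/(4r)}\ge\frac{\min\{a-1,r\}}{8r}.$$
So the vertices outside $T$ contribute at most $Q-Q_0-\Phi/(16r)$ to (9).

Now consider $u\in T$. If $u\in N(S_K)$, there is an edge $wu$ with $w\in S_K$. By (4), one of three cases applies.

- The edge is long or marked. Each such edge contributes at most $1$ in each direction, for a total of at most $2\Lambda+2F$.
- Its ends are near and $w$ is heavy. Then $K$ is a heavy class. By property 3 of Lemma 5, the total contribution is at most $(h/k)\cdot2m=2rh$.
- Its ends are near and $u$ is heavy. By property 4 of Lemma 5, the total contribution is at most $h\cdot2m/k=2rh$.

Therefore
$$d(t-b)\le Q-Q_0-\frac{\Phi}{16r}+2\Lambda+2F+4rh.\tag{10}$$

**Step 4: cancellation.** By (3), (5) and (8),
$$\begin{aligned}2F+4rh&\le28qZ+6r\varepsilon m+4r\kappa\\&\le56qrQ_0+224q\Phi+112rb+224qQ+6r\varepsilon m+4r\kappa.\end{aligned}$$
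As $qr\le1/3584$, the terms in $Q_0$ and $\Phi$ are cancelled by the negative terms in (10). We obtain
$$dt\le(Q+4r\kappa)+2\Lambda+\big[(d+112r)b+224qQ+6r\varepsilon m\big].$$

We have (7), $qQ\le3t/2$ and $m\le t$, and $\varepsilon d$ is large. So the square bracket is at most $\varepsilon dt/100$. Now (6) gives $2\Lambda\ge(1/8-1/100)\varepsilon dt$, and hence $\Lambda\ge\varepsilon dm/20$. ∎

### 3.3 Completing the proof

Apply Lemma 6 to the starting exploration and to the capped DFS from each of $v_1,\dots,v_m$. Each exploration is run from scratch on the same graph $G_q$. With probability at least $1-2(m+1)e^{-\varepsilon^2m/40}$, every relevant outcome among them has at least $\varepsilon dm/20$ long edges.

The starting exploration has no long edges, so on this event it is not relevant. Thus some $v_i$ lies in a component with at least $m$ vertices. The capped DFS from this $v_i$ is relevant, so it has at least $\varepsilon dm/20$ long edges.

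Add an independent copy of $G_{\varepsilon/(2d)}$. The union can be coupled to lie inside $G_p$. Except with probability $e^{-\varepsilon^2m/40}$, the new copy contains a long edge, which closes a cycle of length greater than $L+1\ge\varepsilon m/10^4$.

The total failure probability is at most $(2m+3)e^{-\varepsilon^2m/40}$. This is at most $e^{-\varepsilon^2m/80}$, because $\varepsilon^2m$ is at least a large constant times $\log(2/\varepsilon)$. Since $m\ge kd/(2\cdot10^4)$, Theorem 1 follows. ∎

## 4. Proof of Theorem 2

### 4.1 Two lemmas

Write $\operatorname{comp}(H)$ for the number of components of $H$. We use Win's theorem [9]: if $\Delta\ge3$ is an integer, $H$ is connected, and $\operatorname{comp}(H-S)\le(\Delta-2)|S|+2$ for every $S\subseteq V(H)$, then $H$ has a spanning tree of maximum degree at most $\Delta$.

**Lemma 7.** Let $\Delta\ge3$ and $M\ge1$ be integers. Every $n$-vertex graph $H$ has a set $Y$ of at most $n/(\Delta-2)$ vertices with the following property. Each component of $H-Y$ with at least $M$ vertices can be partitioned into connected sets of sizes between $M$ and $(\Delta+1)M$.

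*Proof.* Choose $Y$ to maximise $\operatorname{comp}(H-Y)-(\Delta-2)|Y|$. The maximum is positive, so $|Y|\le n/(\Delta-2)$. By maximality, each component of $H-Y$ satisfies Win's condition.

In a component with at least $M$ vertices, take a rooted spanning tree of maximum degree at most $\Delta$. Repeatedly remove a deepest vertex whose remaining subtree has at least $M$ vertices, together with that subtree. Each removed set has at most $\Delta M$ vertices. Add the final remainder, which has fewer than $M$ vertices, to the last removed set. ∎

**Lemma 8.** Let $J$ be a loopless multigraph whose vertices are *nodes* and *connectors*. Suppose that there are at most $\nu$ nodes and that no edge joins two connectors. Let $0<\sigma\le1$ and $0<\theta\le1/\sigma$, and let $\ell\ge1$ be an integer. Then at least one of the following holds.

(i) With probability at least $1-2e^{-\nu}$, the multigraph $J_\sigma$ has a cycle of length at least $\ell+2$.

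(ii) There is a rooted forest on $V(J)$ such that all but at most
$$\theta|V(J)|+\frac{80\nu}{\sigma^2\theta}$$
edges of $J$ join a vertex to an ancestor at distance at most $\ell$.

*Proof.* Run DFS in $J_\sigma$, starting from an undiscovered node whenever the stack is empty. We make two changes.

- When a vertex is pushed, query all its unqueried edges to ancestors at distance greater than $\ell$.
- Suppose the top vertex $x$ is about to query an edge to an undiscovered connector $y$. Count the unqueried edges from $y$ to undiscovered nodes, or to stack vertices at distance at least $\ell$ from $x$. If there are at least $\theta$, make the query. Otherwise *park* $y$: declare it discovered and make it a leaf child of $x$, without querying the edge or pushing $y$.

Connectors that are never discovered become isolated roots.

Call a query *type II* if it tries to discover a connector, and *type I* otherwise. For either type and any fixed $z>0$, the probability that more than $8z/\sigma$ queries of that type are made with at most $z$ positive answers is at most $e^{-z}$, by Chernoff's bound. Use $z=\nu$ for type I and $z=9\nu/(\sigma\theta)\ge\nu$ for type II.

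If (i) fails, there is an outcome that has no cycle of length at least $\ell+2$ and avoids both exceptional events. Fix such an outcome.

Every positive type I query discovers a node, so there are at most $8\nu/\sigma$ type I queries. Every pushed connector either has a node as a child or makes at least $\theta$ type I queries. Hence at most $\nu+8\nu/(\sigma\theta)\le9\nu/(\sigma\theta)$ connectors are pushed. It follows that there are at most $72\nu/(\sigma^2\theta)$ type II queries, and at most $80\nu/(\sigma^2\theta)$ queries in total.

It remains to consider the unqueried edges. An unqueried edge between two pushed vertices joins an ancestor and a descendant, as usual for DFS. By the first change, their distance is at most $\ell$. Connectors that are never discovered have no unqueried edges.

Finally, when a connector is parked, its edges to already popped nodes have all been queried. So all but fewer than $\theta$ of its unqueried edges lead to ancestors at distance at most $\ell$. This proves (ii). ∎

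### 4.2 The main case

Write $D=d+1$, and set
$$\eta=\frac{\varepsilon}{200},\qquad M=\Big\lceil\frac{640}{\varepsilon^2\eta^2}\Big\rceil,\qquad\beta=\beta(\varepsilon)=\frac{\eta}{16M^2}.$$
Choose an integer $\Delta\ge3$, polynomially bounded in $2/\varepsilon$, such that
$$\frac1{\Delta-2}\le\frac\beta{2M},\qquad\frac{\log(e\Delta)}{\Delta-2}\le\frac{\varepsilon^2\beta}{160}.$$
Put
$$M_1=(\Delta+1)M,\qquad s=\lfloor\eta kD/M_1\rfloor,\qquad\ell=\lfloor\eta s/M_1\rfloor.$$
By taking $\gamma$ small, we may assume that $kD$, and hence $n$, exceeds any fixed power of $2/\varepsilon$. In particular, $\beta n\ge1$ and $\ell\ge\eta^2kD/(4M_1^2)\ge1$.

In this subsection we prove Theorem 2 under the extra assumption
$$n\ge4k/\beta.\tag{11}$$
Let $q=(1+\varepsilon/2)/D$ and $\sigma=\varepsilon/(2D)$. It suffices to find the cycle in $H\cup G_\sigma$, where $H=G_q$ and $G_\sigma$ are independent.

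**Step 1: a set with small edge boundary.** Let $A$ be a uniformly random set of $\lceil\beta n\rceil$ vertices, independent of $H$. For a set $Y$ with $|Y|\le n/(\Delta-2)$, let $B=B(Y,A)$ be the union of the components of $H-Y$ that meet $A$. Then
$$|B|\ge\beta n/2,\qquad |Y|\le|B|/M.$$

Call $(H,A)$ *good* if, for every such $Y$, at most $Dn$ edges of $G$ join distinct components of $H-Y$, and
$$e_G\big(B,V(G)\setminus(B\cup Y)\big)\le(d-\varepsilon D/8)|B|.\tag{12}$$

For fixed $Y$ and $A$, apply Lemma 4 to an exploration of all of $H-Y$, and to an exploration of the components meeting $A$. The edges being counted are negative queries, so each requirement fails with probability at most $e^{-\varepsilon^2\beta n/80}$. There are at most $e^{\varepsilon^2\beta n/160}$ choices of $Y$. By a union bound and Markov's inequality, with probability at least $1-8e^{-\varepsilon^2\beta n/160}$ the graph $H$ forms a good pair with at least three quarters of the sets $A$.

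Fix such an $H$, and choose $Y$ by Lemma 7. Call a component of $H-Y$ *small* if it has fewer than $M$ vertices. Two given small components both meet $A$ with probability at most $(2\beta M)^2$. So, for at least half of the sets $A$, the number of $G$-edges joining distinct small components in $B$ is at most
$$8\beta^2M^2Dn\le\eta D|B|.\tag{13}$$
Fix $A$ for which both (12) and (13) hold.

**Step 2: contraction.** Partition $B\cup Y$ into *units* as follows.

- The *connectors* are the small components in $B$.
- The *nodes* are the single vertices of $Y$, together with the connected sets that Lemma 7 gives for the other components in $B$.

Each unit is connected in $H$ and has at most $M_1$ vertices. There are at most $2|B|$ units, of which at most $\nu:=2|B|/M$ are nodes.

Form $J$ from $G[B\cup Y]$ by contracting the units and then deleting loops and edges between connectors. Keep parallel edges. Apply Lemma 8 with $\theta=\eta D$.

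A cycle in $J_\sigma$ of length at least $\ell+2$ lifts to a cycle at least as long in $H\cup G_\sigma$. We show below that alternative (ii) is impossible. So we obtain a cycle longer than $\ell$, with total failure probability at most
$$8e^{-\varepsilon^2\beta n/160}+2e^{-\beta n/M}.$$
This gives the required conclusion for a suitable $\gamma=(\varepsilon/2)^{O(1)}$.

**Step 3: alternative (ii) contradicts expansion.** Suppose that the forest in (ii) exists. The number of its exceptional edges is at most
$$2\eta D|B|+\frac{640D|B|}{M\varepsilon^2\eta}\le3\eta D|B|.\tag{14}$$

We partition the units into *groups* by a standard tree-splitting procedure (compare [8]). Add a virtual root above the forest. While at least $s$ units remain, take a deepest vertex $x$ with at least $s$ remaining proper descendants. The remaining subtree of each child of $x$ has at most $s$ units. Remove a union of these subtrees containing between $s$ and $2s$ units, and call it a group $g$. Let $\partial g$ consist of $x$ and its ancestors within distance $\ell-1$, omitting the virtual root. Any units left at the end form a last group, with $\partial g=\varnothing$.

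Every ancestor within distance $\ell$ of a unit of $g$ lies in $g\cup\partial g$. From now on, view $g$ and $\partial g$ as sets of vertices of $G$. Then
$$|g|\le2sM_1\le2\eta kD,\qquad\sum_g|\partial g|\le\frac{2|B|}s\,\ell M_1\le2\eta|B|.$$
Put $W=B\setminus\bigcup_g\partial g$ and $O_g=(g\setminus W)\cup\partial g$. Using (11), we get
$$|W|\ge(1-2\eta)|B|\ge k,\qquad\sum_g|O_g|\le|Y|+4\eta|B|\le5\eta|B|.$$

Call an edge *costly* if it is counted in (12), (13) or (14). An edge that is not costly and has an end $w\in g\cap W$ has its other end in $g\cup\partial g$. This is clear if the other end is in the same unit as $w$ or in an ancestor unit. If it were in a descendant unit belonging to another group $g'$, then $w$ would lie in $\partial g'$, contradicting $w\in W$.

Order $W$ cyclically so that each set $g\cap W$ is consecutive. For each of the $|W|$ starting points, take the interval $S$ of length $k$. We bound $\sum_S|N(S)|$ by three contributions.

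- Each vertex lies in $k$ intervals. So costly edges contribute at most $k(d-\varepsilon D/8+8\eta D)|B|$, where the edges in (13) and (14) are counted from both ends.
- Each interval splits at most two of the sets $g\cap W$. So neighbours in a set $g\cap W$ that meets $S$ contribute at most $4\eta kD|B|$.
- At most $k+|g|\le2kD$ intervals meet a given group $g$. So neighbours in the sets $O_g$, for groups $g$ meeting $S$, contribute at most $10\eta kD|B|$.

On the other hand, expansion gives $\sum_S|N(S)|\ge dk(1-2\eta)|B|$. Comparing the two bounds yields $\varepsilon D/8\le24\eta D$. This is false because $\eta=\varepsilon/200$. So Theorem 2 holds under (11).

### 4.3 Removing the extra assumption

Let $\beta'=\beta(\varepsilon/2)$. If $D\ge4/\beta'$, then $n\ge kD\ge4k/\beta'$, and Section 4.2 applies with $\varepsilon/2$ in place of $\varepsilon$.

Otherwise $k$ is large, since $kD\ge1/\gamma$. Put
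$$k'=\lfloor\varepsilon\beta'k/4\rfloor\ge1,\qquad D'=(1-\varepsilon/4)D.$$
Then $pD'\ge1+\varepsilon/2$, so in particular $D'>1$.

Let $X$ be an inclusion-maximal set, possibly empty, with $|X|\le k$ and $|N[X]|\le D'|X|$. Every $k'$-set $S$ disjoint from $X$ satisfies
$$|N[X\cup S]|>D'|X\cup S|.$$
If $|X\cup S|\le k$, this follows from maximality. Otherwise it follows from
$$|N[X\cup S]|\ge Dk>D'(1+\varepsilon/4)k\ge D'|X\cup S|.$$

Since $N[X\cup S]\subseteq N[X]\cup N_{G-X}[S]$, we get $|N_{G-X}[S]|\ge D'k'$. Also $d\ge\varepsilon$, because $p\le1$. Hence
$$|V(G-X)|\ge n-k\ge\max\{\varepsilon n/2,\ \varepsilon k\}\ge4k'/\beta'.$$

Thus $G-X$ is a $(k',D'-1)$-expander to which Section 4.2 applies with parameter $\varepsilon/2$. It has at least $\varepsilon n/2$ vertices, and $k'D'\ge\varepsilon\beta'kD/16$. Decreasing $\gamma$ by a factor polynomial in $\varepsilon$ completes the proof of Theorem 2. ∎

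## 5. Proof of Proposition 3

**(a)** We use two known facts about $G(n,\lambda/n)$ for fixed $1<\lambda\le4$.

- With high probability its 2-core, which contains every cycle, has $((1-x)(1-x/\lambda)+o(1))n$ vertices, where $x<1$ solves $xe^{-x}=\lambda e^{-\lambda}$ [10]. This number is $O((\lambda-1)^2n)$.
- It is a forest with probability $\exp\big(-(\tfrac\lambda2-\tfrac1{2\lambda}-\log\lambda+o(1))n\big)$ [11]. This is $\exp(-O((\lambda-1)^3n))$.

Let $n=\lceil10kd/\varepsilon\rceil$ and $\pi=(1+\varepsilon)d/n$, and take $G\sim G(n,\pi)$. Then $G_p\sim G(n,\lambda/n)$ with $\lambda=(1+\varepsilon)^2$.

Conditionally on any value of $G_p$, the graph $G$ stochastically dominates $G(n,\pi')$, where $\pi'=\pi(1-p)$. In $G(n,\pi')$, the neighbourhood size of a $k$-set is binomial. For large $d$ its mean is
$$(n-k)\big(1-(1-\pi')^k\big)\ge(n-k)k\pi'(1-\varepsilon/10)\ge(1+\varepsilon/2)kd.$$
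By Chernoff's bound, the conditional probability that $G$ is not a $(k,d)$-expander is at most
$$(30d/\varepsilon)^ke^{-\varepsilon^2kd/12}=o(1).$$

So, with probability $1-o(1)$, the graph $G$ is a $(k,d)$-expander and $\operatorname{circ}(G_p)=O(\varepsilon^2n)=O(\varepsilon kd)$. With probability at least $\exp(-O(\varepsilon^3n))=\exp(-O(\varepsilon^2kd))$, it is a $(k,d)$-expander and $G_p$ is a forest. Averaging over $G$ gives both assertions.

**(b)** Take a random $(d+2)$-regular multigraph from the configuration model on $n$ vertices, where $n\to\infty$ is even. By the standard first moment bound, with high probability no set of at most $k(d+3)$ vertices spans more edges than it has vertices.

On this event, every $k$-set $S$ meets at least $(d+2)k-k$ edges, and all of them lie inside $N[S]$. Thus $|N[S]|\ge(d+1)k$, so the underlying simple graph $G$ is a $(k,d)$-expander.

For $j\ge3$, the expected number of $j$-cycles in the multigraph is
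$$\frac{(d+1)^j}{2j}\prod_{i=0}^{j-1}\frac{(d+2)(n-i)}{(d+2)n-2i-1}\le(d+1)^j,$$
since the factor with $i=0$ is at most $2$ and the others are at most $1$. By Markov's inequality, with probability at least $1/2$ the graph $G$ is such that the expected number of cycles of length at least $\ell$ in $G_p$ is at most $2\sum_{j\ge\ell}(p(d+1))^j$. For all large even $n$, some $G$ has both properties. ∎

## References

1. M. Collares, S. Diskin, J. Erde and M. Krivelevich, *Long cycles in percolated expanders*, arXiv:2407.11495.
2. L. Hollom, *Finding long cycles in percolated expander graphs*, arXiv:2506.12162.
3. M. Krivelevich and W. Samotij, *Long paths and cycles in random subgraphs of $\mathcal H$-free graphs*, Electron. J. Combin. 21 (2014), P1.30.
4. X. Hou and Z. Yin, *Long cycles in random subgraphs under an average degree condition*, arXiv:2612.14648.
5. M. Krivelevich and B. Sudakov, *The phase transition in random graphs: a simple proof*, Random Structures Algorithms 43 (2013), 131–138.
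6. O. Riordan, *Long cycles in random subgraphs of graphs with large minimum degree*, Random Structures Algorithms 45 (2014), 764–767.
7. I. Benjamini and O. Schramm, *Percolation beyond $\mathbb Z^d$, many questions and a few answers*, Electron. Commun. Probab. 1 (1996), 71–82.
8. M. Krivelevich, *Long cycles in locally expanding graphs, with applications*, Combinatorica 39 (2019), 135–151.
9. S. Win, *On a connection between the existence of $k$-trees and the toughness of a graph*, Graphs Combin. 5 (1989), 201–205.
10. B. Pittel, *On tree census and the giant component in sparse random graphs*, Random Structures Algorithms 1 (1990), 311–342.
11. M. Biskup, L. Chayes and S. A. Smith, *Large-deviations/thermodynamic approach to percolation on the complete graph*, Random Structures Algorithms 31 (2007), 354–370.
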